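\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\var}{var}
\allowdisplaybreaks

\begin{document}

\title{Resurgence, star products and natural boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the Moyal product of two resurgent series need not be resurgent. Its Borel transform can have a natural boundary as an iterated variation, even when the Borel transforms of both factors are meromorphic in all variables. Thus the algebraicity hypothesis in the work of Garay, de Goursac and van Straten and of Li, Sauzin and Sun cannot be removed. We also prove that every Gevrey-1 series is the value at a point of the Moyal product of a meromorphic function and a fixed rational function.
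\end{abstract}

\maketitle

\section{Introduction}

Resurgent series were introduced by \'Ecalle \cite{ecalle} and soon became a basic tool in semiclassical quantum mechanics \cite{cnp, dp, voros}. Their usefulness rests on stability theorems: one can multiply them, invert them and substitute them into convergent series without losing the analytic continuation of their Borel transforms \cite{ks, ms}. In quantum mechanics, however, observables are multiplied by a noncommutative star product \cite{bffls, moyal}. This paper concerns the stability of resurgence under that product, a problem which goes back to the work of Garay, de Goursac and van Straten \cite{ggs}.

We begin with the definitions. Let $N \geq 1$ be the number of degrees of freedom and let $q, p \in \C^N$. A formal series and its Borel transform are written as
\begin{equation*}
f(t,q,p) = \sum_{n=0}^{\infty} f_n(q,p)\, t^n, \qquad \B[f](\xi,q,p) := \sum_{n=0}^{\infty} f_n(q,p) \frac{\xi^n}{n!},
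\end{equation*}
and $f$ is Gevrey-1 if $\B[f]$ is a holomorphic germ at the origin of $\C^{2N+1}$. The standard product and the Moyal product are
\begin{align}
f \star_S g &:= \sum_{\alpha} \frac{t^{|\alpha|}}{\alpha!}\, (\partial_p^{\alpha} f)(\partial_q^{\alpha} g), \label{standard} \\
f \star_M g &:= \sum_{\alpha, \beta} \frac{(-1)^{|\beta|} (t/2)^{|\alpha|+|\beta|}}{\alpha!\, \beta!}\, (\partial_p^{\alpha} \partial_q^{\beta} f)(\partial_q^{\alpha} \partial_p^{\beta} g), \label{moyal}
\end{align}
where $\alpha, \beta \in \Z_{\geq 0}^N$. Both are associative and both preserve the Gevrey-1 condition \cite{bk, ggs, lss}. Throughout, $\star$ denotes either one of them, and we set $\kappa = 1$ for $\star_S$ and $\kappa = \frac{1}{2}$ for $\star_M$.

A holomorphic germ $\phi$ at $a \in \C$ is \textit{endlessly continuable} \cite{cnp} if, for every $L>0$, there is a finite set $\Omega_L$ such that $\phi$ can be continued along every path $\gamma \colon [0,1] \to \C$ of length less than $L$ with $\gamma(0)=a$ and $\gamma((0,1]) \cap \Omega_L = \emptyset$. The series $f$ is \textit{resurgent at $(q,p)$} if $\xi \mapsto \B[f](\xi,q,p)$ is endlessly continuable.

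We also use a much weaker condition, which makes sense in any dimension. A germ at $a \in \C^m$ has the \textit{Iversen property} if every path starting at $a$ is a uniform limit of paths starting at $a$ along which the germ can be continued. This allows singularities to accumulate, but it rules out natural boundaries. Finally, if a germ $\phi$ can be continued along a loop $\gamma$, its \textit{variation} $\var_{\gamma} \phi$ is the continued germ minus $\phi$.

The proposal of \cite{ggs} is to build a Heisenberg algebra on the idea of endless analytic continuation. This leads to the following question, which we state in our own words.

\begin{problem} \label{prob}
Suppose that the Borel transforms of $f$ and $g$ can be continued endlessly in the variables $(\xi,q,p)$. Must $f \star g$ be resurgent?
\end{problem}

The known answers require algebraic singularities. This case was studied in \cite{ggs}, and the strongest result that we know of is due to Li, Sauzin and Sun \cite{lss}. They call $f$ \textit{algebro-resurgent} if there is a proper algebraic subvariety $V \subset \C^{2N+1}$ such that $\B[f]$ can be continued along every path which starts near the origin and avoids $V$. They prove that such series are stable under $\star$. Their hypothesis excludes standard examples of resurgent series, such as the Stirling series, whose Borel transform has infinitely many poles.

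The hypothesis of Problem \ref{prob} can be made precise in several ways. One may ask for continuation off an analytic hypersurface, for endless continuation along complex lines, or for the Iversen property. We do not need to choose. Let
\begin{equation*}
\mathcal{M}_N := \{ f \text{ Gevrey-1} : \B[f] \text{ extends to a meromorphic function on } \C^{2N+1} \}.
\end{equation*}
The elements of $\mathcal{M}_N$ satisfy all three conditions, and our main result shows that Problem \ref{prob} already has a negative answer for them. To state it, put
\begin{equation} \label{xg}
x_j := \frac{(1-q_j)p_j}{\kappa}, \qquad g_N := \prod_{j=1}^{N} \frac{1}{1-q_j} \in \mathcal{M}_N.
\end{equation}
For $k = 1, 2$, let $\gamma_k$ be the loop in the $\xi$-plane which follows the real axis from $0$ to $k - \frac{1}{20}$, goes once counterclockwise around the circle $|\xi - k| = \frac{1}{20}$ and returns along the real axis.

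\begin{theorem} \label{main}
The following hold for both star products.
\begin{itemize}
\item[(1)] Let $N=1$, $x = x_1$ and
\begin{equation} \label{example}
f := \frac{1}{\cosh x} \sum_{n=0}^{\infty} \frac{n!\, (-2x)^n}{(2-5x+2x^2)^{n+1}}\, t^n.
\end{equation}
Then $f \in \mathcal{M}_1$, but $f \star g_1$ is not resurgent at any point $(q,p)$ with $|q|<1$ and $|x| < \frac{1}{4}$. \\

\item[(2)] Let $N=2$. There exists $\rho > 3$ such that, for every holomorphic function $R$ on the disc $|\eta| < \rho$, some $f \in \mathcal{M}_2$ satisfies
\begin{equation} \label{varvar}
\var_{\gamma_2} \var_{\gamma_1} \B[f \star g_2] = -4\pi^2 g_2(q)\, R''(\xi + x_1 + x_2)
\end{equation}
for all $(q,p)$ near the origin. \\

\item[(3)] If $|\eta| = \rho$ is a natural boundary for $R$, then $\B[f \star g_2]$ does not have the Iversen property. This is true for the germ in $(\xi,q,p)$, and also for the germ in $\xi$ at each fixed $(q,p)$ near the origin.
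\end{itemize}
\end{theorem}

\begin{remark}
At a fixed point $(q,p)$, the series \eqref{example} is a rescaled Euler series, so its Borel transform has at most one singularity, a simple pole. Moreover, the polar set of $\B[f]$ in $\C^3$ is a locally finite union of algebraic surfaces. Thus the theorem of \cite{lss} fails as soon as $V$ is allowed to be such a union.
\end{remark}

The failure in Theorem \ref{main} occurs on an open set of points $(q,p)$. Our second result shows that, at a single point, a star product obeys no constraint beyond the Gevrey-1 condition. This is so even if neither factor depends on $t$.

\begin{theorem} \label{main2}
Let $N=3$ and
\begin{equation*}
g := \frac{1 + q_1 + q_1^2}{1 - q_1 q_2 q_3}.
\end{equation*}
For every Gevrey-1 series $\sum_{n \geq 0} a_n t^n \in \C[[t]]$, there is a meromorphic function $f = f(p)$ on $\C^3$, holomorphic at the origin, such that
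\begin{equation*}
(f \star g)(t,0,0) = \sum_{n=0}^{\infty} a_n t^n.
\end{equation*}
\end{theorem}

For instance, we may take $\sum_{n \geq 0} (2^n)!\, t^{2^n}$. The unit circle is a natural boundary for its Borel transform, so this product is not Borel summable in any direction. We also obtain the following statement for an arbitrary number of degrees of freedom.

\begin{corollary} \label{cor}
Let $N \geq 1$ and let $\mathcal{A}$ be a set of Gevrey-1 series which contains $\mathcal{M}_N$ and is stable under $\star$. Then $\mathcal{A}$ contains a series which is not resurgent at any point near the origin. It also contains a series $h$ for which $\xi \mapsto \B[h](\xi,0,0)$ does not have the Iversen property.
\end{corollary}

Section \ref{sec:main} contains the proof of Theorem \ref{main}. We write the Borel transform of the product as an integral over a simplex, identify its variations with residues, and then place these residues on a curve which escapes to infinity while $\xi$ remains bounded. Theorem \ref{main2} and Corollary \ref{cor} are proved in Section \ref{sec:univ}. Section \ref{sec:remarks} lists some questions which remain open.

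\section{Proof of Theorem \ref{main}} \label{sec:main}

We need three lemmas. The first allows us to test a germ through its variations.

\begin{lemma} \label{perm}
Suppose that a germ $\phi$ can be continued along a rectifiable loop $\gamma$. If $\phi$ is endlessly continuable, then so is $\var_{\gamma} \phi$. If $\phi$ has the Iversen property, then so does $\var_{\gamma} \phi$.
\end{lemma}

\begin{proof}
Let $\psi$ be the continuation of $\phi$ along $\gamma$. We use the fact that continuation along a path remains possible, and gives the same branch, after a small uniform perturbation of the path.

Suppose that $\phi$ is endlessly continuable, and let $L_0$ be the length of $\gamma$. Let $\delta$ be a path of length less than $L$ which starts at the base point and afterwards avoids $\Omega := \Omega_{L_0+L+1}$. Then $\phi$ can be continued along $\delta$. Consider the path $\gamma$ followed by $\delta$. By perturbing $\gamma$ and a short initial arc of $\delta$, we can make it avoid $\Omega$ after its starting point, while increasing its length by less than $1$. Hence $\psi$ can be continued along $\delta$, and so can $\psi - \phi$.

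Now suppose that $\phi$ has the Iversen property, and let $\delta$ be any path from the base point. By approximating $\gamma$ followed by $\delta$, we find a path $\delta'$ arbitrarily close to $\delta$ along which $\psi$ can be continued. We may assume that $\delta'$ starts at the base point, since a short initial arc can be modified inside the domain of $\psi$. Next choose a path $\delta''$ along which $\phi$ can be continued, so close to $\delta'$ that $\psi$ can be continued along it too. Then $\psi - \phi$ can be continued along $\delta''$.
\end{proof}

The second lemma is a simple case of the integral representations of the star product developed in \cite{ggs, lss}. For a holomorphic germ $F(\eta, y)$ at the origin of $\C \times \C^N$, define series $\Phi_F$ and $S_F$ by
\begin{equation} \label{PhiS}
\B[\Phi_F](\xi,x) = F(\xi + x_1 + \cdots + x_N, x), \qquad S_F(t,x) := \sum_{\alpha} t^{|\alpha|} \partial_x^{\alpha} \Phi_F(t,x).
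\end{equation}
Let $\Delta := \{ s \in \R_{\geq 0}^N : s_1 + \cdots + s_N \leq 1 \}$.

\begin{lemma} \label{simplex}
Let $f(t,q,p) = \Phi_F(t,x)$, where $x$ is given by \eqref{xg}. Then $f \star g_N = g_N S_F(t,x)$. Moreover, if $F$ is holomorphic near $(x_1 + \cdots + x_N, x)$ and $\eta = \xi + x_1 + \cdots + x_N$, then for small $\xi$ we have
\begin{equation} \label{I}
\B[S_F](\xi,x) = \partial_{\eta}^N I(\eta,x), \qquad I(\eta,x) := \int_{x + \xi\Delta} F(\eta,y)\, dy_1 \cdots dy_N.
\end{equation}
If $F$ extends meromorphically to $\C^{N+1}$, then $f \in \mathcal{M}_N$.
\end{lemma}

\begin{proof}
If $g$ depends only on $q$, then \eqref{standard} and \eqref{moyal} both reduce to
\begin{equation} \label{reduced}
f \star g = \sum_{\alpha} \frac{(\kappa t)^{|\alpha|}}{\alpha!}\, (\partial_p^{\alpha} f)(\partial_q^{\alpha} g).
\end{equation}
The first claim follows from \eqref{reduced} and the identities
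\begin{equation*}
\partial_p^{\alpha} f = \kappa^{-|\alpha|} \prod_{j} (1-q_j)^{\alpha_j}\, \partial_x^{\alpha} \Phi_F, \qquad \partial_q^{\alpha} g_N = \alpha!\, g_N \prod_{j} (1-q_j)^{-\alpha_j}.
\end{equation*}
Next, write $\Phi_F = \sum_n \Phi_n(x) t^n$. For small $\xi$ and $s$,
\begin{equation*}
F(\eta, x+s) = \B[\Phi_F]\Bigl(\xi - \sum_j s_j,\, x+s\Bigr) = \sum_{n,\alpha} \partial^{\alpha} \Phi_n(x)\, \frac{(\xi - \sum_j s_j)^n}{n!}\, \frac{s^{\alpha}}{\alpha!}.
\end{equation*}
Integrating term by term over $s \in \xi\Delta$ with Dirichlet's beta integral gives
\begin{equation*}
I(\eta,x) = \sum_{n,\alpha} \partial^{\alpha} \Phi_n(x)\, \frac{\xi^{n+|\alpha|+N}}{(n+|\alpha|+N)!},
\end{equation*}
and \eqref{I} follows. The last claim holds because $x$ is a polynomial in $(q,p)$.
\end{proof}

The third lemma supplies the curve which carries the residues. We use two standard consequences of Cartan's Theorems A and B \cite[Chapter VII]{hormander}. First, each stalk of the ideal sheaf of a closed analytic subset of $\C^m$ is generated by entire functions which vanish on that subset. Second, every holomorphic function on a closed complex submanifold of $\C^m$ extends to an entire function. The pair of lacunary series in the proof is a classical device (see, e.g., \cite{ru}).

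\begin{lemma} \label{curve}
There exist a holomorphic map $c = (c_1,c_2)$ from the unit disc to $\C^2$ with $c(z) = O(z^2)$, and entire functions $A$ and $B$ of $(z,w_1,w_2)$, with the following properties.
\begin{itemize}
\item[(i)] $A$ and $B$ vanish on the graph $C := \{ (z,c(z)) : |z|<1 \}$.
\item[(ii)] $A - w_1$ and $B - w_2$ vanish to order at least two at the origin.
\item[(iii)] $A(0,0,w_2) = 0$ and $B(0,w_1,0) = 0$ identically.
\item[(iv)] For every holomorphic function $H$ on the unit disc, there is an entire function $U$ on $\C^3$ such that $U(z,c(z)) = H(z)$.
\end{itemize}
\end{lemma}

\begin{proof}
Set
\begin{equation*}
c_1(z) := \sum_{\substack{j \geq 1 \\ j \text{ odd}}} 10^j z^{10^j}, \qquad c_2(z) := \sum_{\substack{j \geq 2 \\ j \text{ even}}} 10^j z^{10^j}.
\end{equation*}
Let $|z| = e^{-s}$ with $0 < s \leq \frac{1}{10}$, and choose $j \geq 1$ such that $\lambda := 10^j s \in (\frac{1}{10}, 1]$. If $c_i$ is the series containing the term of index $j$, then
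\begin{equation*}
s\,|c_i(z)| \geq \lambda e^{-\lambda} - \lambda \sum_{k \geq 1} 100^{-k} - \lambda \sum_{k \geq 1} 100^k e^{-100^k/10} \geq \frac{\lambda}{3} > \frac{1}{30}.
\end{equation*}
Thus $|c(z)| \to \infty$ as $|z| \to 1$. It follows that $C$ is a closed submanifold of $\C^3$, which gives (iv).

The germ $w_1 - c_1(z)$ at the origin vanishes on the analytic set $X := C \cup \{ z = w_1 = 0 \}$. It can therefore be written as a finite sum $\sum_k h_k A_k$, where the $h_k$ are germs and the $A_k$ are entire functions vanishing on $X$. Put $A := \sum_k h_k(0) A_k$. Then $A$ vanishes on $X$. Since $A_k(0) = 0$, it agrees with $w_1 - c_1(z)$ up to terms of order at least two. The function $B$ is constructed in the same way from $w_2 - c_2(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For (1), we take
\begin{equation*}
F(\eta,y) := \frac{1}{\bigl(2 - (5-2\eta)y\bigr) \cosh y}.
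\end{equation*}
Then
\begin{equation*}
\B[\Phi_F](\xi,x) = \frac{1}{(2 - 5x + 2x^2 + 2x\xi) \cosh x},
\end{equation*}
so $\Phi_F$ is the series \eqref{example} and $f \in \mathcal{M}_1$. Put
\begin{equation*}
y_0(\eta) := \frac{2}{5-2\eta}, \qquad R_0(\eta) := \frac{1}{(5-2\eta) \cosh y_0(\eta)}.
\end{equation*}
For $|\eta| < 1$ we have $\frac{2}{7} < |y_0| < \frac{2}{3}$, and $F - R_0/(y_0 - y)$ is holomorphic on the bidisc $|\eta|, |y| < 1$. Fix $x$ with $|x| < \frac{1}{4}$. Modulo functions holomorphic on $|\eta| < 1$,
\begin{equation*}
I(\eta,x) = \int_x^{\eta} F(\eta,y)\, dy \equiv R_0(\eta) \log \frac{y_0 - x}{y_0 - \eta} \equiv -R_0(\eta) \log(1 - 2\eta).
\end{equation*}
Here we used that $y_0 - x$ does not vanish on this disc and that
\begin{equation*}
y_0 - \eta = \frac{(1-2\eta)(2-\eta)}{5-2\eta}.
\end{equation*}
By Lemma \ref{simplex}, the variation of $\B[f \star g_1]$ around $\xi = \frac{1}{2} - x$ equals
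\begin{equation} \label{var1}
-\frac{2\pi i}{1-q}\, R_0'(\xi + x).
\end{equation}
The function $R_0'$ is meromorphic on $\C \setminus \{\frac{5}{2}\}$ and has a pole at each of the points
\begin{equation*}
\eta = \frac{5}{2} + \frac{2i}{(2k+1)\pi}, \qquad k \in \Z.
\end{equation*}
Any finite set misses one of these poles, and that pole can be reached from $\eta = x$ by a path of length less than $4$ which, after its starting point, avoids the finite set and the point $\frac{5}{2}$. Hence \eqref{var1} is not endlessly continuable. Part (1) now follows from Lemma \ref{perm}.

We turn to (2). For $(\eta,y_1,y_2) \in \C^3$, put
\begin{equation*}
u := y_1 + y_2 + 1 - \eta, \qquad v := y_2 + 2 - \eta,
\end{equation*}
so that $(\eta,u,v)$ are affine coordinates. With $A$ and $B$ as in Lemma \ref{curve}, define
\begin{equation*}
A_{\rho} := \rho\, A\Bigl(\frac{\eta}{\rho}, \frac{u}{\rho}, \frac{v}{\rho}\Bigr), \qquad B_{\rho} := \rho\, B\Bigl(\frac{\eta}{\rho}, \frac{u}{\rho}, \frac{v}{\rho}\Bigr), \qquad J_{\rho} := \det \frac{\partial(A_{\rho}, B_{\rho})}{\partial(y_1,y_2)}.
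\end{equation*}
We work on the polydisc
\begin{equation} \label{polydisc}
|\eta| \leq 3, \qquad |y_1| \leq 11, \qquad |y_2| \leq 6,
\end{equation}
and write $G_1 \approx G_2$ if $G_1 - G_2 \to 0$ uniformly there as $\rho \to \infty$ and $x \to 0$. By Lemma \ref{curve} (ii), we have $A_{\rho} \approx u$ and $B_{\rho} \approx v$. For large $\rho$ and small $x$, Rouch\'e's theorem, the implicit function theorem and the maximum principle give successive factorizations
\begin{equation} \label{factor}
\begin{aligned}
A_{\rho}(\eta,y_1,y_2) &= \bigl(y_1 - a(\eta,y_2)\bigr) E_1, & \qquad a &\approx \eta - 1 - y_2, \\
x_1 - a(\eta,y_2) &= \bigl(y_2 - \sigma(\eta,x_1)\bigr) E_2, & \sigma &\approx \eta - 1, \\
b(\eta,y_2) := B_{\rho}\bigl(\eta, a(\eta,y_2), y_2\bigr) &= \bigl(y_2 - \tau(\eta)\bigr) E_3, & \tau &\approx \eta - 2.
\end{aligned}
\end{equation}
All functions in \eqref{factor} are holomorphic and $E_1, E_2, E_3 \approx 1$. In particular, for each $\eta$, the functions $A_{\rho}$ and $B_{\rho}$ have exactly one common zero in \eqref{polydisc}. The point
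\begin{equation} \label{point}
(u,v) = \rho\, c(\eta/\rho) \approx (0,0)
\end{equation}
is a common zero by Lemma \ref{curve} (i). It lies in \eqref{polydisc}, since there $(y_1,y_2) \approx (1,\eta-2)$. Hence it is the point $y_2 = \tau$, $y_1 = a(\eta,\tau)$. We now fix $\rho > 3$ and a neighborhood of $x=0$ such that $|x_1|$, $|x_2|$ and all of the above errors are less than $\frac{1}{200}$. These choices do not involve $R$.

Given $R$, apply Lemma \ref{curve} (iv) to $H(z) = R(\rho z)$, put $U_{\rho} := U(\eta/\rho, u/\rho, v/\rho)$ and define
\begin{equation} \label{F2}
F := \frac{U_{\rho} J_{\rho}}{A_{\rho} B_{\rho}}.
\end{equation}
This function is meromorphic on $\C^3$. It is holomorphic at $\eta = y_1 = y_2 = 0$, where $u=1$ and $v=2$. Thus $f := \Phi_F(t,x)$ belongs to $\mathcal{M}_2$. Differentiating $A_{\rho}(\eta,a,y_2) = 0$ shows that $\partial_{y_2} b = J_{\rho}/\partial_{y_1} A_{\rho}$ along $y_1 = a$. Therefore
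\begin{equation} \label{r}
r(\eta,y_2) := \operatorname*{Res}_{y_1 = a} F = U_{\rho}(\eta,a,y_2)\, \frac{\partial_{y_2} b}{b} = \frac{R(\eta)}{y_2 - \tau(\eta)} + r_0(\eta,y_2),
\end{equation}
where $r_0$ is holomorphic for $|\eta| < 3$ and $|y_2| < 6$. The last equality uses \eqref{factor} and the fact that $U_{\rho} = R(\eta)$ at the point \eqref{point}.

We now compute the first variation of
\begin{equation*}
I(\eta,x) = \int_{x_2}^{\eta - x_1} \int_{x_1}^{\eta - y_2} F(\eta,y_1,y_2)\, dy_1\, dy_2.
\end{equation*}
Let $D$ and $D'$ be the sets of points at distance less than $\frac{1}{10}$ and $\frac{1}{5}$, respectively, from $[0,1]$. We write $\equiv$ for equality of germs at $\eta = x_1 + x_2$ modulo functions holomorphic for $\eta \in D$. If $\eta \in D$, then the segment from $x_2$ to $\eta - x_1$ lies in $D'$. For $\eta \in D$ and $y_2 \in D'$ we have $\Re(v) > \frac{7}{10}$. Hence $B_{\rho} \neq 0$ there for all $|y_1| < 11$, and $F - r/(y_1 - a)$ is holomorphic. Integrating in $y_1$ gives
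\begin{align*}
I &\equiv \int_{x_2}^{\eta - x_1} r(\eta,y_2) \bigl( \log(\eta - y_2 - a) - \log(x_1 - a) \bigr)\, dy_2 \\
&\equiv -\int_{x_2}^{\eta - x_1} r(\eta,y_2) \log(y_2 - \sigma)\, dy_2.
\end{align*}
Near the base point all logarithms have arguments close to $1$, and we take their principal values. The second line holds because $\eta - y_2 - a \approx 1$ and $E_2 \approx 1$ throughout \eqref{polydisc}.

For $\eta \in D$, the function $r(\eta,\cdot)$ is holomorphic on the convex set where $|y_2| < 6$ and $\Re(y_2 - \eta) > -\frac{3}{2}$. This set contains $D'$ and $\sigma$. On it we define
\begin{equation*}
P(\eta,y_2) := \int_{\sigma}^{y_2} r(\eta,y)\, dy.
\end{equation*}
Then $P/(y_2 - \sigma)$ is holomorphic, and $\eta - x_1 - \sigma \approx 1$. Integration by parts therefore yields
\begin{equation*}
I \equiv P(\eta,x_2) \log(x_2 - \sigma).
\end{equation*}
As $\xi$ runs along $\gamma_1$, the point $\eta = \xi + x_1 + x_2$ stays in $D$, and $x_2 - \sigma \approx 1 - \xi$ winds once around $0$. Consequently,
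\begin{equation} \label{first}
\var_{\gamma_1} I = 2\pi i\, P(\eta,x_2).
\end{equation}

For the second variation, we insert \eqref{r} into the definition of $P$ and obtain
\begin{equation*}
P(\eta,x_2) = R(\eta) \bigl( \log(x_2 - \tau) - \log(\sigma - \tau) \bigr) + \int_{\sigma}^{x_2} r_0(\eta,y)\, dy.
\end{equation*}
The integral is holomorphic for $|\eta| < 3$. So is $\log(\sigma - \tau)$, since $\sigma - \tau \approx 1$. Along $\gamma_2$, the quantity $x_2 - \tau \approx 2 - \xi$ does not vanish and winds once around $0$. Thus \eqref{first} can be continued along $\gamma_2$, and
\begin{equation*}
\var_{\gamma_2} \var_{\gamma_1} I = (2\pi i)^2 R(\eta).
\end{equation*}
Differentiating twice and applying Lemma \ref{simplex} proves \eqref{varvar}. Every function above depends holomorphically on $x$, so \eqref{varvar} is also an identity of germs in $(\xi,q,p)$.

Finally, suppose that $|\eta| = \rho$ is a natural boundary for $R$, and hence for $R''$. Since $(\eta,q,p)$ are global coordinates on $\C^5$, the right-hand side of \eqref{varvar} cannot be continued along a path which reaches $|\eta| = \rho$ while $q$ stays near $0$. Now fix $(q,p)$ near the origin and let $\xi$ run from $0$ to $2\rho$. Every sufficiently close path reaches $|\eta| = \rho$, whether or not $(q,p)$ is allowed to vary along it. Thus the right-hand side of \eqref{varvar} fails the Iversen property in both senses. Two applications of Lemma \ref{perm} give (3).
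\end{proof}

\section{Proof of Theorem \ref{main2} and Corollary \ref{cor}} \label{sec:univ}

Let $f = \sum_{\alpha} f_{\alpha} p^{\alpha}$ and $g = \sum_{\alpha} g_{\alpha} q^{\alpha}$. By \eqref{reduced}, their star product at the origin is the weighted Hadamard product
\begin{equation} \label{hadamard}
(f \star g)(t,0,0) = \sum_{\alpha} \alpha!\, f_{\alpha}\, g_{\alpha}\, (\kappa t)^{|\alpha|}.
\end{equation}
A suitable rational function $g$ therefore picks out the \textit{diagonal}
\begin{equation*}
\operatorname{diag} f(z) := \sum_{n=0}^{\infty} f_{(n,n,n)} z^n
\end{equation*}
of a germ in three variables, up to explicit weights. We first show that the diagonal of a meromorphic function is arbitrary. The proof adapts Furstenberg's representation of algebraic functions as diagonals \cite{furstenberg}. It uses the residue formula behind Good's inversion theorem \cite{good}, applied to the curve of Lemma \ref{curve}.

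\begin{proposition} \label{diagonal}
Every convergent power series $H(z)$ is the diagonal of a meromorphic function on $\C^3$ which is holomorphic at the origin.
\end{proposition}

\begin{proof}
Rescaling $p_3$ rescales $z$, so we may assume that $H$ is holomorphic on the unit disc. Take $A$, $B$ and $U$ as in Lemma \ref{curve}, and let $J$ be the Jacobian determinant of $(A,B)$ with respect to $(w_1,w_2)$. Define
\begin{equation*}
f(p) := p_1 p_2\, \frac{UJ}{AB}(p_1 p_2 p_3,\, p_1,\, p_2).
\end{equation*}
By (ii) and (iii) of Lemma \ref{curve}, we can write $A = w_1 A_1 + z A_2$ and $B = w_2 B_1 + z B_2$, where the $A_i$ and $B_i$ are entire and $A_1(0) = B_1(0) = 1$. Therefore
\begin{equation*}
f = \frac{UJ}{(A_1 + p_2 p_3 A_2)(B_1 + p_1 p_3 B_2)},
\end{equation*}
with all functions evaluated at $(p_1 p_2 p_3, p_1, p_2)$. This shows that $f$ is meromorphic on $\C^3$ and holomorphic at the origin.

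Let $\mathbb{T}$ be the torus $|w_1| = |w_2| = \epsilon$. If $\epsilon$ is small and $|z| < \epsilon^3$, then termwise integration gives
\begin{equation} \label{torus}
\begin{aligned}
\operatorname{diag} f(z) &= \frac{1}{(2\pi i)^2} \int_{\mathbb{T}} f\Bigl(w_1, w_2, \frac{z}{w_1 w_2}\Bigr) \frac{dw_1\, dw_2}{w_1 w_2} \\
&= \frac{1}{(2\pi i)^2} \int_{\mathbb{T}} U\, \frac{dA \wedge dB}{AB},
\end{aligned}
\end{equation}
where $z$ is held fixed. Put $\Psi_z(w) := (A,B)(z,w)$. By Lemma \ref{curve} (ii), after decreasing $\epsilon$, the map $\Psi_z$ is biholomorphic from the bidisc of radius $4\epsilon$ onto a domain containing the bidisc of radius $2\epsilon$, and it moves each coordinate by less than $\epsilon/2$. The straight-line homotopy from $\Psi_z(\mathbb{T})$ to $\mathbb{T}$ then stays in the smaller bidisc and avoids the coordinate axes. By Cauchy's formula and Lemma \ref{curve} (i), the right-hand side of \eqref{torus} equals
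\begin{equation*}
U\bigl(z, \Psi_z^{-1}(0)\bigr) = U(z,c(z)) = H(z). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
For $j \in \{0,1,2\}$, set
\begin{equation*}
H_j(z) := \sum_{n=0}^{\infty} \frac{a_{3n+j}}{\kappa^{3n+j}\, (n+j)!\, n!^2}\, z^n.
\end{equation*}
These series converge near $0$, by the Gevrey-1 condition and the inequality
\begin{equation*}
(3n+j)! \leq 3^{3n+j} (n+j)!\, n!^2.
\end{equation*}
By Proposition \ref{diagonal}, there are meromorphic functions $\varphi_j$ on $\C^3$, holomorphic at the origin, with $\operatorname{diag} \varphi_j = H_j$. Replace $\varphi_j(p)$ by the average of $\varphi_j(\omega p)$ over the cube roots of unity $\omega$. This leaves the diagonal unchanged and removes all monomials whose total degree is not divisible by $3$. Put
\begin{equation*}
f := \varphi_0 + p_1 \varphi_1 + p_1^2 \varphi_2.
\end{equation*}
Comparing total degrees modulo $3$, we see that $f_{(n+j,n,n)}$ is the coefficient of $z^n$ in $H_j$. On the other hand, $g_{\alpha} = 1$ if $\alpha = (n+j,n,n)$ with $j \in \{0,1,2\}$, and $g_{\alpha} = 0$ otherwise. Hence \eqref{hadamard} becomes
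\begin{equation*}
(f \star g)(t,0,0) = \sum_{j=0}^{2} \sum_{n=0}^{\infty} (n+j)!\, n!^2 f_{(n+j,n,n)}\, (\kappa t)^{3n+j} = \sum_{m=0}^{\infty} a_m t^m. \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By considering series which depend only on $(q_1,p_1)$, we may assume that $N=1$. The first claim is then Theorem \ref{main} (1).

For the second claim, let $F$ be given by \eqref{F2} with $R(\eta) = \sum_{n \geq 0} (\eta/\rho)^{2^n}$. Write $\Phi = \Phi_F(t,x_1,x_2)$, and let $\partial_1$ and $\partial_2$ denote the derivatives with respect to $x_1$ and $x_2$. By Theorem \ref{main} (3) and Lemma \ref{simplex}, the Borel transform of
\begin{equation} \label{S0}
S_F(t,0) = \sum_{j,k \geq 0} t^{j+k}\, \partial_1^j \partial_2^k \Phi(t,0,0)
\end{equation}
does not have the Iversen property. It suffices to find $h \in \mathcal{A}$ whose value at the origin is \eqref{S0}.

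For the Moyal product, take
\begin{equation*}
h := \Phi(t,2p,2q) \star_M \frac{1}{(1-q)(1+p)}.
\end{equation*}
Both factors belong to $\mathcal{M}_1$. At the origin, the derivative $\partial_q^j \partial_p^k$ of the second factor equals $(-1)^k j!\, k!$. Thus \eqref{moyal} gives $h(t,0,0) = S_F(t,0)$.

For the standard product, take
\begin{equation*}
h_0 := \Bigl( (1-q)\, \Phi\bigl(t, q, (1-q)p\bigr) \Bigr) \star_S \frac{1}{1-q}, \qquad h := \frac{1}{1-p} \star_S h_0.
\end{equation*}
All three factors belong to $\mathcal{M}_1$. By \eqref{standard},
\begin{equation*}
h_0(t,q,0) = \sum_{k \geq 0} t^k\, \partial_2^k \Phi(t,q,0), \qquad h(t,0,0) = \sum_{j \geq 0} t^j\, \partial_q^j h_0(t,0,0),
\end{equation*}
and so again $h(t,0,0) = S_F(t,0)$.
\end{proof}

\section{Concluding Remarks} \label{sec:remarks}

In all of our examples, a pole or an intersection of two polar surfaces goes to infinity while the Borel variable stays bounded, and it carries the cycle of integration with it. A bounded part of the Borel plane of $f \star g$ then depends on the behavior of $\B[f]$ on an unbounded set. Any stable class of resurgent series which extends that of \cite{lss} must therefore impose some condition at infinity. It would be interesting to find a natural one which admits the series arising in exact WKB analysis.

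Two further questions remain. First, for the standard product with $N=1$, we needed three factors to violate the Iversen property. Do two factors in $\mathcal{M}_1$ suffice? Second, the functions $A$ and $B$ in Lemma \ref{curve} come from an existence theorem. Can a natural boundary occur when both Borel transforms are quotients of exponential polynomials, as in Theorem \ref{main} (1)?

\begin{thebibliography}{99}

\bibitem{bffls} F. Bayen, M. Flato, C. Fronsdal, A. Lichnerowicz and D. Sternheimer, \emph{Deformation theory and quantization. I}, Ann. Physics \textbf{111} (1978), 61--110.

\bibitem{bk} L. Boutet de Monvel and P. Kr\'ee, \emph{Pseudo-differential operators and Gevrey classes}, Ann. Inst. Fourier (Grenoble) \textbf{17} (1967), 295--323.

\bibitem{cnp} B. Candelpergher, J.-C. Nosmas and F. Pham, \emph{Approche de la r\'esurgence}, Hermann, Paris, 1993.

\bibitem{dp} E. Delabaere and F. Pham, \emph{Resurgent methods in semi-classical asymptotics}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{71} (1999), 1--94.

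\bibitem{ecalle} J. \'Ecalle, \emph{Les fonctions r\'esurgentes}, Tomes I--III, Publications Math\'ematiques d'Orsay, 1981--1985.

\bibitem{furstenberg} H. Furstenberg, \emph{Algebraic functions over finite fields}, J. Algebra \textbf{7} (1967), 271--277.

\bibitem{ggs} M. Garay, A. de Goursac and D. van Straten, \emph{Resurgent deformation quantisation}, Ann. Physics \textbf{342} (2014), 83--102.

\bibitem{good} I. J. Good, \emph{Generalizations to several variables of Lagrange's expansion, with applications to stochastic processes}, Proc. Cambridge Philos. Soc. \textbf{56} (1960), 367--380.

\bibitem{hormander} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, third edition, North-Holland, Amsterdam, 1990.

\bibitem{ks} S. Kamimoto and D. Sauzin, \emph{Iterated convolutions and endless Riemann surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{20} (2020), 177--215.

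\bibitem{lss} Y. Li, D. Sauzin and S. Sun, \emph{On the Moyal star product of resurgent series}, Ann. Inst. Fourier (Grenoble) \textbf{73} (2023), 1987--2027.

\bibitem{ms} C. Mitschi and D. Sauzin, \emph{Divergent series, summability and resurgence. I}, Lecture Notes in Math. \textbf{2153}, Springer, 2016.

\bibitem{moyal} J. E. Moyal, \emph{Quantum mechanics as a statistical theory}, Proc. Cambridge Philos. Soc. \textbf{45} (1949), 99--124.

\bibitem{ru} W. Ramey and D. Ullrich, \emph{Bounded mean oscillation of Bloch pull-backs}, Math. Ann. \textbf{291} (1991), 591--606.

\bibitem{voros} A. Voros, \emph{The return of the quartic oscillator. The complex WKB method}, Ann. Inst. H. Poincar\'e Sect. A \textbf{39} (1983), 211--338.

\end{thebibliography}

\end{document}
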